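\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\StMod}{StMod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sS}{\bar{s}S}

\title{A direct proof of the decompositions of the stable module $\infty$-category}
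\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hunt's subgroup, centraliser, and normaliser decompositions of the stable module $\infty$-category of a finite group. All of them are instances of one criterion: a diagram of $G$-orbits gives a decomposition if the homotopy colimit of its $V$-fixed points is contractible for every non-trivial elementary abelian $p$-subgroup $V$. No previously known decomposition is used. The argument rests on Chouinard's theorem, of which we include a proof.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G$, a prime $p$ dividing $|G|$, and a field $k$ of characteristic $p$. Many mod $p$ invariants of $G$ can be assembled from those of its $p$-local subgroups. In the case of the classifying space, Dwyer \cite{Dwy97} sorted the ways of doing this into three types. Each starts from a \emph{collection} $\sC$, meaning a conjugation-invariant set of subgroups, and is described by a diagram of $G$-orbits:
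\begin{description}
\item[Subgroup] the orbits $G/P$ for $P\in\sC$, indexed by the orbit category $\cO_\sC$.
\item[Centraliser] the orbits $G/C_G(P)$, indexed by the opposite of the fusion category $\cF_\sC$.
\item[Normaliser] the orbits $G/N_G(\sigma)$ for chains $\sigma$ in $\sC$, indexed by the opposite of the orbit simplex category $\sS_\sC$.
\end{description}

The stable module $\infty$-category defines a contravariant functor $\StMod(-)$ on finite $G$-sets, whose value on $G/H$ is $\StMod_{kH}$. One can therefore ask whether $\StMod_{kG}$ is the limit of this functor over each of Dwyer's diagrams. Mathew \cite[Corollary~9.16]{Mat16} showed that it is for the subgroup diagram, provided that $\sC$ is closed under intersection and every elementary abelian $p$-subgroup lies in a member of $\sC$. His proof combines descent theory with a theorem of Carlson \cite{Car00}. Hunt \cite{Hun20} then obtained decompositions of all three types. He extends $\StMod(-)$ to $G$-spaces, proves a factorisation theorem for Kan extensions, and uses it to transport Mathew's decomposition along the zig-zags of equivariant equivalences found by Grodal and Smith \cite{GS06}.

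We show that each diagram can instead be treated directly, by the following criterion.

\begin{alphatheorem}\label{thm:criterion}
Let $(X_d\to Y)_{d\in D}$ be a cocone of finite $G$-sets, indexed by a small category $D$. Suppose that $\hocolim_d X_d^V\to Y^V$ is a homotopy equivalence for every non-trivial elementary abelian $p$-subgroup $V\leq G$. Then the comparison functor
\[
\StMod(Y)\longrightarrow \lim_{d\in D^\op}\StMod(X_d)
\]
is an equivalence of symmetric monoidal $\infty$-categories.
\end{alphatheorem}

The proof has two steps. Since $\StMod(-)$ vanishes on free orbits, the statement is formal if the hypothesis holds for \emph{all} non-trivial subgroups. This stronger hypothesis does hold once we multiply the cocone by $G/E$ with $E$ elementary abelian, and Chouinard's theorem lets us cancel the factor $G/E$.

For Dwyer's diagrams the homotopy colimits in Theorem~\ref{thm:criterion} are nerves of posets of subgroups. Contracting these posets gives the main theorem of \cite{Hun20}:

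\begin{alphatheorem}[Hunt]\label{thm:main}
For $\sC\in\{\cS,\cA,\cB,\cI,\cZ\}$, restriction induces symmetric monoidal equivalences
\[
\StMod_{kG}\xrightarrow{\ \sim\ }\lim_{G/P\in\cO_\sC^\op}\StMod_{kP}
\qquad\text{and}\qquad
\StMod_{kG}\xrightarrow{\ \sim\ }\lim_{[\sigma]\in\sS_\sC}\StMod_{kN_G(\sigma)}.
\]
For $\sC\in\{\cS,\cA,\cZ\}$, it also induces a symmetric monoidal equivalence
\[
\StMod_{kG}\xrightarrow{\ \sim\ }\lim_{P\in\cF_\sC}\StMod_{kC_G(P)}.
\]
\end{alphatheorem}

Here $\cS$ is the collection of non-trivial $p$-subgroups of $G$, and the other four are its subcollections consisting of
\begin{enumerate}
\item[$\cA$:] the elementary abelian subgroups;
\item[$\cB$:] the radical subgroups, namely those $P$ with $P=O_p(N_G(P))$;
\item[$\cI$:] the intersections of Sylow $p$-subgroups;
\item[$\cZ$:] those $W\in\cA$ with $W=\{z\in Z(C_G(W)) : z^p=1\}$.
\end{enumerate}

The proof uses neither Mathew's decomposition nor the theorems of Carlson and Grodal--Smith, and it needs no monadicity theorem and no comparison between different diagrams. Some form of Chouinard's theorem is unavoidable, since it follows from the subgroup decomposition for $\cA$. We prove it in Appendix~\ref{sec:chouinard}, so that no part of the work is left to a citation.

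\begin{remark}
Restricting to elementary abelian subgroups, where descent becomes trivial, is Mathew's idea. The closest recent work is that of G\'omez and Pol \cite[Theorem~B]{GP26}, who derive descent from a Mackey formula and joint conservativity of restriction functors. They allow infinite groups and more general coefficients, and note that their approach recovers the results of \cite{Hun20}. Like them, we use conservativity in place of Carlson's theorem. The conclusion of their descent theorem is a limit over an orbit category, whereas we apply conservativity to an arbitrary diagram. This is what removes the passage from one type of decomposition to another.

The hypothesis of Theorem~\ref{thm:criterion} is in the spirit of Webb's fixed point condition for Mackey functors \cite{Web91}. The poset arguments in Section~\ref{sec:decompositions} are classical: see Quillen \cite{Qui78}, Bouc \cite{Bou84}, Th\'evenaz--Webb \cite{TW91}, Dwyer \cite{Dwy98}, and \cite{GS06}. We give them in full.
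\end{remark}

\section{Notation, conventions, and background}\label{sec:background}

The category $\cO_\sC$ consists of the transitive $G$-sets with stabilisers in $\sC$ and all $G$-maps between them. The category $\cF_\sC$ consists of the members of $\sC$ and the homomorphisms between them given by conjugation in $G$. The poset $\sS_\sC$ consists of the conjugacy classes of non-empty chains $\sigma=(P_0<\dots<P_n)$ in $\sC$, with $[\sigma]\leq[\tau]$ if $\sigma$ is conjugate to a subchain of $\tau$. We write $N_G(\sigma)=\bigcap_i N_G(P_i)$.

The $\infty$-category $\StMod_{kG}$ is obtained from the category of all $kG$-modules by inverting the stable equivalences. It is presentable, stable, and symmetric monoidal under $\otimes=\otimes_k$, and a module is zero in it exactly when it is projective. For a finite $G$-set $X$, the functions $X\to k$ form a commutative algebra $k^X$ in $\StMod_{kG}$. Writing $\Mod(-)$ for modules in $\StMod_{kG}$, we set
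\[
\StMod(X)=\Mod(k^X).
\]
This is contravariant in $X$ by extension of scalars. On orbits it is, by definition, the functor whose limits are taken in \cite{Hun20} and in Theorem~\ref{thm:main}. The identification of $\StMod(G/H)$ with $\StMod_{kH}$, under which extension of scalars becomes restriction, is due to Balmer \cite[Theorem~1.2]{Bal15} and Mathew \cite[Proposition~9.12]{Mat16}. We need it only to read the statement of Theorem~\ref{thm:main}.

We will use three immediate properties of this construction.
\begin{enumerate}
\item[(a)] We have $k^{X\sqcup X'}=k^X\times k^{X'}$, so $\StMod(-)$ takes finite disjoint unions to products.
\item[(b)] The module $k^{G/1}$ is free, so $\StMod(G/1)$ is the terminal $\infty$-category.
\item[(c)] We have $k^{X\times X'}=k^X\otimes k^{X'}$. The object $k^X$ is dualisable, so $k^X\otimes-$ preserves limits.
\end{enumerate}

Call a cocone $(X_d\to Y)$ a \emph{decomposition} if its comparison functor, as in Theorem~\ref{thm:criterion}, is an equivalence. This functor is always symmetric monoidal, so it suffices to consider underlying $\infty$-categories.

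\begin{theorem}[Chouinard \cite{Cho76}]\label{thm:chouinard}
A $kG$-module, of any dimension, is projective if its restriction to every elementary abelian $p$-subgroup is projective.
\end{theorem}

Since $E$ fixes a point of $G/E$, any $kG$-module $M$ is a $kE$-summand of $k^{G/E}\otimes M$. Applying Theorem~\ref{thm:chouinard} to cofibres therefore gives a fourth property.
\begin{enumerate}
\item[(d)] A map $f$ in $\StMod_{kG}$ is an equivalence if $k^{G/E}\otimes f$ is one for every $E\in\cA$.
\end{enumerate}

\section{Decompositions are detected on elementary abelian subgroups}\label{sec:criterion}

Throughout this section, $(X_d\to Y)_{d\in D}$ is a cocone of finite $G$-sets. We first show that free orbits may be ignored.

\begin{lemma}\label{lem:free}
If $\hocolim_d X_d^K\to Y^K$ is a homotopy equivalence for every non-trivial subgroup $K\leq G$, then $(X_d\to Y)$ is a decomposition.
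\end{lemma}

\begin{proof}
For a presheaf of spaces $T$ on the category of non-free $G$-orbits, put
\[
L(T)=\lim_{O\to T}\StMod(O),
\]
where $O$ runs over the non-free orbits. By the universal property of presheaves \cite[Lemma~5.1.5.5 and Theorem~5.1.5.6]{HTT}, $L$ takes colimits to limits.

A finite $G$-set $X$ defines the presheaf $h_X=\Hom_G(-,X)$, whose value on $G/K$ is $X^K$. Restriction along the maps $O\to X$ gives a functor $\StMod(X)\to L(h_X)$, natural in $X$. We claim that it is an equivalence. Both sides take finite disjoint unions to products, so we may assume that $X$ is an orbit. If $X$ is not free, then the identity of $X$ is terminal among the maps $O\to X$, and the claim follows. If $X$ is free, then $h_X$ is empty, and both sides are terminal by (b).

The hypothesis says that $h_Y$ is the colimit of the presheaves $h_{X_d}$. Applying $L$ proves the lemma.
\end{proof}

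\begin{lemma}\label{lem:cancel}
If $(G/E\times X_d\to G/E\times Y)$ is a decomposition for every $E\in\cA$, then $(X_d\to Y)$ is a decomposition.
\end{lemma}

\begin{proof}
Write $R=k^Y$ and $R_d=k^{X_d}$. The comparison functor
\[
\Phi\colon\Mod(R)\to\lim_d\Mod(R_d)
\]
sends $M$ to $(R_d\otimes_R M)_d$. For any object $(N_d)_d$ of its target, we have
\[
\Map(\Phi M,(N_d)_d)\simeq\lim_d\Map_{R_d}(R_d\otimes_R M,N_d)\simeq\Map_R(M,\lim_d N_d).
\]
So $\Phi$ has the right adjoint $(N_d)_d\mapsto\lim_d N_d$; see \cite[\S5]{HY17} for this formula in general. The unit, and the component of the counit at $e\in D$, are the canonical maps
\begin{equation}\label{eq:unit}
M\to\lim_d\,(R_d\otimes_R M)
\qquad\text{and}\qquad
R_e\otimes_R\lim_d N_d\to N_e.
\end{equation}
We must show that these are equivalences in $\StMod_{kG}$.

Let $E\in\cA$ and write $(-)'=k^{G/E}\otimes-$. This functor commutes with relative tensor products and, by (c), with limits. It therefore carries the maps \eqref{eq:unit} to the canonical maps
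\[
M'\to\lim_d\,(R_d'\otimes_{R'}M')
\qquad\text{and}\qquad
R_e'\otimes_{R'}\lim_d N_d'\to N_e'.
\]
Now $R'=k^{G/E\times Y}$ and $R'_d=k^{G/E\times X_d}$. So these are the unit at $M'$ and the counit at $(N'_d)_d$ for the cocone $(G/E\times X_d\to G/E\times Y)$, and they are equivalences by assumption. By (d), so are the maps \eqref{eq:unit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $E\in\cA$ and let $K\leq G$ be non-trivial. For the cocone multiplied by $G/E$, the map appearing in Lemma~\ref{lem:free} is
\[
(G/E)^K\times\hocolim_d X_d^K\longrightarrow (G/E)^K\times Y^K.
\]
If $K\in\cA$, this is an equivalence by hypothesis. Otherwise $K$ is not conjugate to a subgroup of $E$, and both sides are empty. Thus Lemma~\ref{lem:free} verifies the hypothesis of Lemma~\ref{lem:cancel}.
\end{proof}

\section{The three decompositions}\label{sec:decompositions}

We now recall Dwyer's diagrams precisely. In each case the vertex of the cocone is $Y=G/G$.
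\begin{description}
\item[Subgroup] $D=\cO_\sC$, and the diagram is the inclusion into finite $G$-sets.
\item[Centraliser] $D=\cF_\sC^\op$, and $X_P\cong G/C_G(P)$ is the set of homomorphisms $P\to G$ given by conjugation. Morphisms of $\cF_\sC$ act by precomposition.
\item[Normaliser] $D=\sS_\sC^\op$, and $X_{[\sigma]}\cong G/N_G(\sigma)$ is the conjugacy class $[\sigma]$. For $[\sigma]\leq[\tau]$, a chain in $[\tau]$ is sent to its subchain in $[\sigma]$. This subchain is unique because the terms of a chain have distinct orders.
\end{description}
For $V\in\cA$, consider the following posets under inclusion, which we identify with their nerves:
\begin{gather*}
\sC_{\geq V}=\{P\in\sC: V\leq P\},\qquad
\sC_{\leq C(V)}=\{P\in\sC: P\leq C_G(V)\},\\
\sC^V=\{P\in\sC: V\leq N_G(P)\}.
\end{gather*}

\begin{lemma}\label{lem:posets}
For the subgroup, centraliser, and normaliser diagrams of any collection $\sC$, the space $\hocolim_d X_d^V$ is equivalent to $\sC_{\geq V}$, $\sC_{\leq C(V)}$, and $\sC^V$ respectively.
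\end{lemma}

\begin{proof}
The homotopy colimit of a diagram of sets is the nerve of its category of elements. Here the elements are the pairs $(d,x)$ with $x\in X_d^V$.

In the subgroup case, there is a unique morphism $(O,x)\to(O',x')$ if $G_x\leq G_{x'}$, and none otherwise. So $(O,x)\mapsto G_x$ is an equivalence of categories onto $\sC_{\geq V}$.

In the centraliser case, $\varphi\colon P\to G$ is fixed by $V$ exactly when $\varphi(P)\leq C_G(V)$. There is a unique morphism $(P,\varphi)\to(Q,\psi)$ if $\psi(Q)\leq\varphi(P)$, namely $\varphi^{-1}\psi$, and none otherwise. So $(P,\varphi)\mapsto\varphi(P)$ is an equivalence onto the opposite of $\sC_{\leq C(V)}$.

In the normaliser case, $V$ fixes a chain exactly when it normalises each term. The category of elements is thus the poset of non-empty chains in $\sC^V$ under reverse inclusion, whose nerve is the barycentric subdivision of $\sC^V$.
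\end{proof}

Order-preserving maps $f,g$ with $f\leq g$ are homotopic \cite[1.3]{Qui78}. A poset is therefore contractible if a zig-zag of such inequalities joins its identity map to a constant map.

\begin{lemma}\label{lem:contractible}
Let $V\in\cA$. The posets $\sC_{\geq V}$ and $\sC^V$ are contractible for $\sC\in\{\cS,\cA,\cB,\cI,\cZ\}$, and $\sC_{\leq C(V)}$ is contractible for $\sC\in\{\cS,\cA,\cZ\}$.
\end{lemma}

\begin{proof}
Suppose first that $\sC\neq\cB$. Let $\mathscr{D}=\cS$ if $\sC$ is $\cS$ or $\cI$, and let $\mathscr{D}=\cA$ if $\sC$ is $\cA$ or $\cZ$. Then every $P\in\mathscr{D}$ lies in a least member $\overline{P}$ of $\sC$. For $\cS$ and $\cA$ this is $P$ itself, and for $\cI$ it is the intersection of the Sylow $p$-subgroups containing $P$. For $\cZ$, take
\[
\overline{P}=\{z\in Z(C_G(P)):z^p=1\}.
\]
This contains $P$ and has the same centraliser as $P$, so it belongs to $\cZ$. If $P\leq W\in\cZ$, then $W\leq C_G(W)\leq C_G(P)$. Hence $\overline{P}$ centralises both $W$ and $C_G(W)$, which gives $\overline{P}\leq W$.

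By minimality, $P\mapsto\overline{P}$ preserves inclusions and commutes with conjugation. The poset $\sC_{\geq V}$ has the least element $\overline{V}$. The poset $\sC^V$ is contracted by
\[
P\;\geq\;\overline{C_P(V)}\;\leq\;\overline{C_P(V)V}\;\geq\;\overline{V}.
\]
Indeed, $C_P(V)\neq1$ because $V$ is a $p$-group acting on a non-trivial $p$-group, so the subgroups under the bars lie in $\mathscr{D}$; and they are normalised by $V$. For $\sC\in\{\cS,\cA,\cZ\}$, the poset $\sC_{\leq C(V)}$ is contracted by
\[
P\;\leq\;\overline{PV}\;\geq\;\overline{V}.
\]
The last two subgroups do centralise $V$: for $\cS$ they are $PV$ and $V$, while for $\cA$ and $\cZ$ they are abelian and contain $V$.

It remains to treat $\cB$. Let $\mathscr{X}$ be $\cS_{\geq V}$ or $\cS^V$, which we have just shown to be contractible. If $P\in\mathscr{X}$ is not radical, then $P^+=O_p(N_G(P))$ strictly contains $P$, and $\mathscr{X}_{>P}$ is contracted by
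\[
Q\;\geq\;N_Q(P)\;\leq\;N_Q(P)P^+\;\geq\;P^+.
\]
Each term is a $p$-group strictly containing $P$, and is normalised by $V$ because $P$ and $Q$ are, so it lies in $\mathscr{X}_{>P}$. Now delete the non-radical members of $\mathscr{X}$ one at a time, starting with those of smallest order. When $P$ is deleted, all of $\mathscr{X}_{>P}$ is still present. The link of $P$ is then a join with $\mathscr{X}_{>P}$, hence contractible, and the deletion does not change the homotopy type. What remains at the end is $\cB_{\geq V}$ or $\cB^V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:posets} and~\ref{lem:contractible}, each of the diagrams in question satisfies the hypothesis of Theorem~\ref{thm:criterion} with $Y=G/G$.
\end{proof}

The two results through which Hunt's proof passes can also be read off from Theorem~\ref{thm:criterion}. Mathew's decomposition follows from Lemma~\ref{lem:posets}, because under his hypotheses $\sC_{\geq V}$ has a least element. The other is \cite[Theorem~B]{Hun20}, which says that the stable module $\infty$-category of a $G$-space depends only on its fixed points for $p$-subgroups. We obtain it in a sharper form.

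\begin{corollary}
Regard $G$-spaces as presheaves on the category of all $G$-orbits, and extend $\StMod(-)$ to them so that colimits go to limits. This extension factors through the restriction functor $i^*$ to presheaves on $\cO_\cA$.
\end{corollary}

\begin{proof}
Define $L_\cA$ like the functor $L$ in Lemma~\ref{lem:free}, using only the orbits in $\cO_\cA$. For an orbit $Y$, the cocone of all maps $O\to Y$ with $O\in\cO_\cA$ satisfies the hypothesis of Theorem~\ref{thm:criterion}, since $i^*Y$ is the colimit of the representables mapping to it. Thus $\StMod(Y)\simeq L_\cA(i^*Y)$, naturally in $Y$. As $L_\cA\circ i^*$ takes colimits to limits, it is the extension in question.
\end{proof}

\appendix
\section{Projectivity is detected on elementary abelian subgroups}\label{sec:chouinard}

The argument below is a variant, using lens spaces, of Quillen's method of letting $G$ act on a homogeneous space of a unitary group \cite{Qui71}. Benson and Greenlees \cite[Theorem~3.1]{BG14} used that method to prove a version of Chouinard's theorem for compact Lie groups. Here $G$ may be any finite group.

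\begin{proof}[Proof of Theorem~\ref{thm:chouinard}]
Let $M$ be the module. By induction on $|G|$, we may assume that $M$ is projective over every proper subgroup and that $G$ is not an elementary abelian $p$-group. Let $\mu\subset\mathbb{C}^\times$ be the group of $p$th roots of unity. As $G$ does not embed in a power of $\mu$, it has an irreducible unitary representation $W$ that is not a character with values in $\mu$. Let $S(W)$ be the unit sphere, and let $\Lambda=S(W)/\mu$, a lens space of dimension $m=2\dim_{\mathbb{C}}W-1$.

The group $G$ fixes no point of $\Lambda$, since $Gw\subseteq\mu w$ would make $W=\mathbb{C}w$ a character with values in $\mu$. Being a closed smooth $G$-manifold, $\Lambda$ has a finite $G$-CW structure \cite{Ill78}. Its cellular chain complex $C$ over $k$ consists of sums of modules $k[G/H]$ with $H$ proper. Each $k[G/H]\otimes M$ is induced from the projective $kH$-module $M$. So $C\otimes M$ is a complex of projective $kG$-modules in degrees $0,\dots,m$.

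The space $\Lambda$ is the $m$-skeleton of the infinite lens space $B\mu$, and the inclusion induces isomorphisms $H^i(B\mu;k)\cong H^i(\Lambda;k)\cong k$ for $0\leq i\leq m$. The inclusion classifies the principal $\mu$-bundle $S(W)\to\Lambda$. This bundle is $G$-equivariant, so it extends over the Borel construction $\Lambda_{hG}$. Hence a generator of each $H^i(\Lambda;k)$ lifts to $H^i(\Lambda_{hG};k)$, that is, to a map $C\to k[i]$ in the derived category of $kG$. Together these maps form a quasi-isomorphism
\[
C\xrightarrow{\ \sim\ }k\oplus k[1]\oplus\dots\oplus k[m].
\]
Thus $M$ is a summand of $C\otimes M$ in the derived category, and $\operatorname{Ext}^j_{kG}(M,-)=0$ for $j>m$. Projective $kG$-modules are injective, so a finite projective resolution of $M$ splits and $M$ is projective.
\end{proof}

\begin{thebibliography}{Web91}

\bibitem[Bal15]{Bal15} P.~Balmer, \emph{Stacks of group representations}, J. Eur. Math. Soc. \textbf{17} (2015), 189--228.

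\bibitem[BG14]{BG14} D.~Benson and J.~Greenlees, \emph{Stratifying the derived category of cochains on $BG$ for $G$ a compact Lie group}, J. Pure Appl. Algebra \textbf{218} (2014), 642--650.

\bibitem[Bou84]{Bou84} S.~Bouc, \emph{Homologie de certains ensembles ordonn\'es}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{299} (1984), 49--52.

\bibitem[Car00]{Car00} J.~F. Carlson, \emph{Cohomology and induction from elementary abelian $p$-subgroups}, Q. J. Math. \textbf{51} (2000), 169--181.

\bibitem[Cho76]{Cho76} L.~G. Chouinard, \emph{Projectivity and relative projectivity over group rings}, J. Pure Appl. Algebra \textbf{7} (1976), 287--302.

\bibitem[Dwy97]{Dwy97} W.~G. Dwyer, \emph{Homology decompositions for classifying spaces of finite groups}, Topology \textbf{36} (1997), 783--804.

\bibitem[Dwy98]{Dwy98} W.~G. Dwyer, \emph{Sharp homology decompositions for classifying spaces of finite groups}, Proc. Sympos. Pure Math. \textbf{63}, Amer. Math. Soc., 1998, 197--220.

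\bibitem[GP26]{GP26} J.~O. G\'omez and L.~Pol, \emph{Descent and finite permutation resolutions for discrete groups}, arXiv:2605.31384 (2026).

\bibitem[GS06]{GS06} J.~Grodal and S.~D. Smith, \emph{Propagating sharp group homology decompositions}, Adv. Math. \textbf{200} (2006), 525--538.

\bibitem[HY17]{HY17} A.~Horev and L.~Yanovski, \emph{On conjugates and adjoint descent}, Topology Appl. \textbf{232} (2017), 140--154.

\bibitem[Hun20]{Hun20} J.~Hunt, \emph{Decompositions of the stable module $\infty$-category}, arXiv:2009.11620 (2020).

\bibitem[Ill78]{Ill78} S.~Illman, \emph{Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group}, Math. Ann. \textbf{233} (1978), 199--220.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. \textbf{170}, Princeton Univ. Press, 2009.

\bibitem[Mat16]{Mat16} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. \textbf{291} (2016), 403--541.

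\bibitem[Qui71]{Qui71} D.~Quillen, \emph{The spectrum of an equivariant cohomology ring: I}, Ann. of Math. (2) \textbf{94} (1971), 549--572.

\bibitem[Qui78]{Qui78} D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem[TW91]{TW91} J.~Th\'evenaz and P.~J. Webb, \emph{Homotopy equivalence of posets with a group action}, J. Combin. Theory Ser. A \textbf{56} (1991), 173--181.

\bibitem[Web91]{Web91} P.~J. Webb, \emph{A split exact sequence of Mackey functors}, Comment. Math. Helv. \textbf{66} (1991), 34--69.

\end{thebibliography}

\end{document}
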